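# Sparse pseudospectral shattering from Cramer's rule and Koebe's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shah, Srivastava and Zeng proved that adding Gaussian noise to a sparse random set of entries of any matrix separates its eigenvalues and makes its eigenvectors well conditioned. We give a short proof of their theorem at full strength. It uses no nets, singular value estimates, pseudospectra or bootstrapping. It also removes the dependence of the required density on the norm of the matrix, and it applies to any fixed set of entries that forms an expander.

## 1. Introduction

For $A\in\mathbb C^{n\times n}$ with eigenvalues $\lambda_1,\dots,\lambda_n$, let
$$\eta(A)=\min_{a\ne b}|\lambda_a-\lambda_b|,\qquad \kappa_V(A)=\inf\{\|V\|\,\|V^{-1}\| : V^{-1}AV\text{ is diagonal}\},$$
with $\kappa_V(A)=\infty$ if $A$ is not diagonalizable. Given $M\in\mathbb C^{n\times n}$ and a *pattern* $G\subseteq[n]\times[n]$, we study
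$$A=M+\sum_{(i,j)\in G}g_{ij}E_{ij}.$$
Here $E_{ij}$ is the matrix unit, and the $g_{ij}$ are independent complex Gaussians with density $\pi^{-1}e^{-|z|^2}$. The *random pattern of density $\rho$* contains each position independently with probability $\rho$, independently of the Gaussians. Logarithms are natural, and we put
$$R=2\|M\|+n,\qquad K=\left\lceil\frac{3\log n}{2\log(n\rho)}\right\rceil .$$

### Previous work

For the full pattern, polynomial bounds on $\kappa_V$ are due to Banks, Kulkarni, Mukherjee and Srivastava [2]. Banks, Garza-Vargas, Kulkarni and Srivastava [1] also bounded $1/\eta$, and called the combined effect *pseudospectral shattering*. The sparse case is the following theorem.

**Theorem (Shah, Srivastava and Zeng [10, Theorem 1.1]).** *For the random pattern with $(\log n\log R)^3\le n\rho\le n^{1/2}$,*
$$\Pr\big(\kappa_V(A)\ge R^{15K}\big)=O(n^{-K}),\qquad \Pr\big(\eta(A)\le R^{-15K}\big)=O(n^{-K}).$$

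To my knowledge, this is the best previous result for this model, and the proof in [10] is its only previous proof. That proof uses twelve auxiliary statements, in three stages. A bootstrap reduces $\kappa_V$ to $\eta$ and the area of the pseudospectrum. These are reduced to tail bounds for the two smallest singular values of $A-zI$. The tail bounds are proved with a compressible/incompressible decomposition and nets at several scales, following Tao and Vu [11].

Two recent papers treat related problems with other perturbations. Chenakkod, Dereziński, Dong and Rudelson [3] bound the smallest singular value under a structured dense perturbation that uses little randomness. Colbrook [4] achieves shattering deterministically, using rank-one updates that depend on the input.

### Results

**Theorem 1.** *There is an absolute constant $n_0$ such that, for $n\ge n_0$, every $M$, and the random pattern with $\log^4 n\le n\rho\le n$,*
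$$\Pr\big(\max\{\kappa_V(A),1/\eta(A)\}>R^{12K}\big)\le 3n^{-K}.$$

Since $R\ge n$, the hypothesis of [10] gives $n\rho\ge\log^6 n$. So Theorem 1 contains their theorem.

We use only one property of the random pattern. View $G$ as a bipartite graph between rows and columns, and let $\Gamma(S)$ be the neighbourhood of $S$. Call $G$ an *$L$-expander* if
$$|\Gamma(S)|\ge\min\{4L|S|,\ 0.9n\}\tag{1}$$
for every set $S$ of rows and every set $S$ of columns.

**Theorem 2.** *Let $L$ be an integer with $2\le L\le n/8$, and let $G$ be a fixed $L$-expander. Put $k=\lceil\log n/\log L\rceil$ and $Q=n^3R$. For every $M$ and every $r>0$,*
$$\Pr\big(\max\{\kappa_V(A),1/\eta(A)\}>8Q^{2k+1}/r\big)\le n^4r^2+n^{-L}.$$

### The method, and what is new

The proof has two steps.

1. By Cramer's rule and expansion, every eigenvector has $n/8$ coordinates that are not too small. So each eigenvalue is sensitive to at least one perturbed entry.
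2. A single Gaussian entry is unlikely to lie near a value at which two eigenvalues collide. For an eigenvalue sensitive to that entry, Koebe's theorem then bounds the gap and the condition number in one inequality.

The link between Koebe's theorem and eigenvalue collisions appears in Colbrook [4, Lemma 2.1]. Lemma 4 below is essentially the one-collision case of his lemma, and we prove it directly.

Step 1 draws on three known ideas: reducing delocalization to a tall submatrix [9], passing through a sequence of scales [8, 10, 11], and choosing a submatrix of maximal volume [6].

What is new is the use of maximal volume in place of nets in Step 1, the reduction of sparse shattering to one entry at a time, and the stronger theorems that result.

Beyond basic linear algebra and complex analysis, the proofs of Theorems 1 and 2 use only Hall's marriage theorem and the following classical result [5, Chapter 2].

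**Koebe's quarter theorem.** *If $f$ is holomorphic and injective on the disc $|\zeta|<r$, then its image contains the open disc of radius $r|f'(0)|/4$ about $f(0)$.*

About the Gaussians we need only
$$\Pr(|g-z|\le \varepsilon)\le \varepsilon^2\quad(z\in\mathbb C,\ \varepsilon>0),\qquad \Pr(|g|>n)=e^{-n^2}.\tag{2}$$

Sections 2–4 assume the hypotheses of Theorem 2. In particular $n\ge16$.

## 2. Eigenvectors have many large coordinates

Put $m=\lceil n/8\rceil$, so that $L\le m$ and $4m\le0.9n$. Call $A$ *bounded* if all its entries have modulus at most $R$. In that case all its eigenvalues have modulus at most $nR$.

**Lemma 3.** *Outside an event of probability at most $kn^{-2L}$, if $A$ is bounded, then every unit eigenvector of $A$ has at least $m$ coordinates of modulus at least $n^{-1/2}Q^{-k}$.*

*Proof.* It is enough to prove the following.

> **Claim.** Fix $\theta>0$ and positive integers $s,t$ with $t\le\min\{Ls,m\}$. Outside an event of probability at most $n^{-2t}$, if $A$ is bounded, then every unit eigenvector with at least $s$ coordinates of modulus $\ge\theta$ has at least $t$ coordinates of modulus $\ge\theta/Q$.

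Indeed, every unit vector has a coordinate of modulus at least $n^{-1/2}$. Put $t_\ell=\min\{L^\ell,m\}$. For $\ell=1,\dots,k$, apply the Claim with $s=t_{\ell-1}$, $t=t_\ell$ and $\theta=n^{-1/2}Q^{1-\ell}$. Each application has $t\ge L$, and $t_k=m$, so the lemma follows.

To prove the Claim, put $\tau=2\theta/n^2$. For sets $T,J\subseteq[n]$ of size $t$, form an $n\times t$ matrix $B$ by taking the columns of $A$ indexed by $T$ and replacing the $T\times T$ block by $\tau I$. Let $B_J$ be the square matrix formed by the rows of $B$ indexed by $J$. Call $(T,J)$ *bad* if $B_J$ has an inverse $C=(C_{ja})_{j\in T,\,a\in J}$ and

- **(a)** at least $s$ rows of $C$ contain an entry of modulus at least $n$;
- **(b)** all entries of $BC$ have modulus at most $1$.

*Bad pairs are unlikely.* Fix $(T,J)$ and condition on the rows of $A$ indexed by $J$. This determines $B_J$. Suppose $C$ exists and (a) holds, and let $S\subseteq T$ index $s$ rows of $C$ as in (a). Regard $S$ as a set of columns of $A$. By (1) we have $|\Gamma(S)|\ge4t$, so at least $2t$ indices $i\in\Gamma(S)$ lie outside $T\cup J$.

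For each such $i$, choose $j\in S$ with $(i,j)\in G$, and then $a\in J$ with $|C_{ja}|\ge n$. We have
$$(BC)_{ia}=g_{ij}C_{ja}+(\text{terms independent of }g_{ij}).$$
By (2), this has modulus at most $1$ with probability at most $n^{-2}$. The rows of $A$ are independent, so (b) has conditional probability at most $n^{-4t}$. There are at most $n^{2t}$ pairs $(T,J)$. Hence a bad pair exists with probability at most $n^{-2t}$.

*A counterexample gives a bad pair.* Suppose $A$ is bounded, $Av=\lambda v$ and $\|v\|=1$. Suppose $v$ has at least $s$ coordinates of modulus $\ge\theta$, but fewer than $t$ of modulus $\ge\theta/Q$. Let $T$ index its $t$ largest coordinates, and let $x=(v_j)_{j\in T}$. For $i\notin T$,
$$|(Bx)_i|=\Big|\lambda v_i-\sum_{j\notin T}A_{ij}v_j\Big|\le 2nR\cdot\frac{\theta}{Q}=\tau .$$
For $i\in T$ we also have $|(Bx)_i|=\tau|v_i|\le\tau$.

Choose $J$ to maximize $|\det B_J|$. The maximum is positive, since $B_T=\tau I$. By Cramer's rule, replacing row $a$ of $B_J$ by row $i$ of $B$ multiplies the determinant by $(BC)_{ia}$. So maximality gives (b). Finally, $x=C(B_Jx)$ and $t\le n/2$, so
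$$|x_j|\le t\tau\max_a|C_{ja}|\le\frac\theta n\max_a|C_{ja}|\qquad(j\in T).$$
At least $s$ indices $j\in T$ have $|x_j|\ge\theta$, which gives (a). ∎

## 3. Varying one entry

Call a matrix *simple* if its eigenvalues are distinct.

**Lemma 4.** *Suppose $A+\zeta E_{ij}$ is simple for all complex $\zeta$ with $|\zeta|<r$. Let $\lambda\ne\mu$ be eigenvalues of $A$, and let $u,v$ be unit vectors with $u^\top A=\lambda u^\top$ and $Av=\lambda v$. Then*
$$|\lambda-\mu|\cdot|u^\top v|\ge\frac r4\,|u_iv_j| .$$

*Proof.* The disc is simply connected and the eigenvalues never meet on it. They can therefore be labelled as holomorphic functions of $\zeta$. Let $f$ be the branch with $f(0)=\lambda$. Differentiating the eigenvalue equation and multiplying by $u^\top$ gives the usual formula
$$f'(0)\,u^\top v=u^\top E_{ij}v=u_iv_j.$$
We may assume $u_iv_j\neq0$, so $f$ is not constant.

We claim that if $\zeta_0\ne\zeta_1$ lie in the disc, then $z=f(\zeta_0)$ is not an eigenvalue of $A+\zeta_1E_{ij}$. Otherwise $\det(zI-A-\zeta E_{ij})$, which is affine in $\zeta$, has two zeros and vanishes identically. Then $z$ is an eigenvalue for every $\zeta$. Near $\zeta_0$ the other branches stay away from $z$, so $f\equiv z$ there. This is impossible, as $f$ is not constant.

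The claim shows that $f$ is injective. With $\zeta_1=0$, together with $f(0)\ne\mu$, it also shows that $f$ omits the value $\mu$. Koebe's theorem gives $|\lambda-\mu|\ge r|f'(0)|/4$. ∎

**Lemma 5.** *With probability at least $1-n^4r^2$, the matrix $A+\zeta E_{ij}$ is simple for all $(i,j)\in G$ and all $|\zeta|<r$.*

*Proof.* First, $G$ has a perfect matching. Otherwise Hall's theorem gives a set $S$ of columns with $|\Gamma(S)|<|S|$, and (1) forces $|\Gamma(S)|\ge0.9n$. The set $U$ of rows outside $\Gamma(S)$ then satisfies $|\Gamma(U)|\le n-|S|<|U|\le0.1n$, contrary to (1).

So there is a permutation $\pi$ with $(i,\pi(i))\in G$ for all $i$. Number its cycles $1,2,\dots$. Define $X$ by $X_{i,\pi(i)}=c$ when $i$ lies in cycle $c$, with all other entries zero. If cycle $c$ has length $\ell$, it contributes the $\ell$ roots of $z^\ell=c^\ell$ to the spectrum. Thus $X$ is simple, and so is $M+hX=h(X+M/h)$ for large $h$.

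The discriminant $\Delta(A)=\prod_{a<b}(\lambda_a-\lambda_b)^2$ is a polynomial of degree at most $n^2$ in the variables $g_{ij}$. We have just shown that it is not the zero polynomial.

Fix $(i,j)\in G$ and condition on the other Gaussians. Almost surely $\Delta(A)$ is then a nonzero polynomial in $g_{ij}$, with at most $n^2$ roots. By (2), $g_{ij}$ lies within distance $r$ of a root with probability at most $n^2r^2$. Sum over the at most $n^2$ positions in $G$. ∎

## 4. Proof of Theorem 2

The transposed pattern is also an $L$-expander, so Lemma 3 applies to both $A$ and $A^\top$. Discard the two exceptional events of Lemma 3, the exceptional event of Lemma 5, and the event that $A$ is not bounded. Their total probability is at most
$$2kn^{-2L}+n^4r^2+n^2e^{-n^2}\le n^4r^2+(2k+1)n^{-2L}\le n^4r^2+n^{-L}.$$

Let $\lambda$ be any eigenvalue, with unit left and right eigenvectors $u$ and $v$. Each has at least $m$ coordinates of modulus at least $n^{-1/2}Q^{-k}$. By (1), any $m$ columns have at least $0.9n>n-m$ neighbours, so they have a neighbour among any $m$ rows. Hence some $(i,j)\in G$ satisfies $|u_iv_j|\ge 1/(nQ^{2k})$. For every other eigenvalue $\mu$, Lemma 4 gives
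$$|\lambda-\mu|\cdot|u^\top v|\ge\frac{r}{4nQ^{2k}}.\tag{3}$$

Both bounds follow from (3). Since $|u^\top v|\le1$,
$$1/\eta(A)\le 4nQ^{2k}/r\le 8Q^{2k+1}/r.$$
Since $|\lambda-\mu|\le2nR$, we also have $1/|u^\top v|\le 8n^2RQ^{2k}/r$. Let $V$ have the unit right eigenvectors as its columns. The rows of $V^{-1}$ are the vectors $u^\top/(u^\top v)$. Using Frobenius norms,
$$\kappa_V(A)\le\|V\|_F\|V^{-1}\|_F\le n\cdot 8n^2RQ^{2k}/r=8Q^{2k+1}/r .\qquad∎$$

## 5. Proof of Theorem 1

**Lemma 6.** *Let $d=n\rho$, and suppose $L=\lfloor d/(100\log n)\rfloor\ge1$. The random pattern is an $L$-expander with probability at least $1-4e^{-d/20}$.*

*Proof.* Suppose a set $S$ of size $s\ge1$ violates (1). There are at most $2n^s$ choices for $S$. There are at most $n^{4Ls}$ choices for its neighbourhood $U$, since $|U|<4Ls$. As $|U|<0.9n$, there are at least $sn/10$ positions between $S$ and the complement of $U$, and all must be absent from $G$. The failure probability is therefore at most
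$$2\sum_{s\ge1}n^{5Ls}e^{-ds/10}\le2\sum_{s\ge1}e^{-ds/20}\le4e^{-d/20}.\qquad∎$$

Now assume $\log^4n\le d\le n$, and take $L$ as in Lemma 6. Since $d/\log n\ge d^{3/4}$, for $n$ larger than an absolute constant we have
$$d^{2/3}\le L\le n/8,\qquad 2\le K\le\log n\le L,\qquad 4e^{-d/20}\le n^{-K}.$$
The bound $L\ge d^{2/3}$ gives $k\le K$.

Condition on the pattern. If it is an $L$-expander, apply Theorem 2 with $r=n^{-2-K/2}$. The total failure probability is at most
$$4e^{-d/20}+n^{-K}+n^{-L}\le3n^{-K}.$$
Outside this event, using $8\le n\le R$ and $Q\le R^4$,
$$\max\{\kappa_V(A),1/\eta(A)\}\le 8\,Q^{2K+1}n^{2+K/2}\le R^{8.5K+7}\le R^{12K}.$$
This proves Theorem 1, and with it the theorem of Shah, Srivastava and Zeng. ∎

## 6. Sparser perturbations

Taking $L=2$ and $r=n^{-3}$ in Theorem 2 shows the following. For $n\ge16$, any $2$-expander and any $M$,
$$\max\{\kappa_V(A),1/\eta(A)\}\le R^{\,8\lceil\log_2n\rceil+8}\tag{4}$$
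with probability at least $1-2n^{-2}$. This gives two results below the range of [10], with exponent $O(\log n)$ in place of $O(K)$.

**$O(n\log n)$ random positions suffice.** If $n\rho\ge200\log n$, then by Lemma 6 the bound (4) holds for the random pattern with probability at least $1-3n^{-2}$. This density is optimal up to the constant, by the coupon collector obstruction noted in [10]. Indeed, if $M=0$ and $n\rho\le\frac12\log n$, then with high probability $A$ has two zero rows, and so $\eta(A)=0$.

**$320n$ fixed positions suffice.** Marcus, Spielman and Srivastava [7] proved that for every $n$ and every $D\ge3$ there is a $D$-regular bipartite multigraph, with $n$ vertices on each side, whose biadjacency matrix $W$ has second singular value at most $2\sqrt{D-1}$. For a set $S$ on either side, the standard Cauchy–Schwarz argument (Tanner's bound), applied to $W$ or $W^\top$, gives
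$$D^2|S|^2\le|\Gamma(S)|\,\|W\mathbf 1_S\|^2\le|\Gamma(S)|\left(\frac{D^2|S|^2}{n}+4D|S|\right).$$
So $|\Gamma(S)|<0.9n$ implies $|\Gamma(S)|\ge D|S|/40$. For $D=320$, the support of $W$ is therefore a $2$-expander. Thus for every $n\ge16$ there is a single pattern with at most $320n$ positions such that, for each $M$, the bound (4) holds with probability at least $1-2n^{-2}$.
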